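# Stability Windows and Resonant Instabilities of Hopfions in 3D Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically, for every trap aspect ratio λ, the linear stability of a hopfion (a vortex ring threaded by a vortex line) in a parabolic trap at large chemical potential μ. We use vortex filament theory with the full nonlocal interaction between ring and line. In an isotropic trap the relative tilt of the two filaments is neutral at leading order. We compute its energy in closed form and show that its sign makes the hopfion stable for all sufficiently large μ. The stable window extends into slightly prolate traps, where a bare ring is unstable. It is interrupted by two resonances, one just above λ = 1 and one near λ = 1.33, in which the hopfion is unstable although its ring and line are separately stable. We give the positions, widths and growth rates of both.

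*Introduction:* One of the simplest linked structures in a one-component Bose-Einstein condensate is the hopfion, in which a vortex line (VL) runs along the axis of a vortex ring (VR). Stationary hopfions in a spherical trap were computed in Ref. [1]. Stable ones have been obtained with a radially growing nonlinearity [2], with rotation and auxiliary laser beams [3], and in trapped quantum droplets [4]. Bisset *et al.* [5] showed numerically that a plain parabolic trap suffices. In an isotropic trap their Bogoliubov-de Gennes (BdG) spectrum is real from $\mu\approx9\hbar\omega_r$ to the end of the computed range. They anticipated this from the separate stability of the VR and the VL, and observed hybrid modes belonging to neither.

Each constituent has an analytical theory in the Thomas-Fermi (TF) limit [6,7]. The VR is stable for $1\le\lambda\le2$, where $\lambda=\omega_z/\omega_r$, as tested in Ref. [8]. The motion of a helical ring around a line has also been studied [9]. We know of no analytical theory of the trapped hopfion's spectrum, and of no determination of its stability as a function of λ.

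The stability of the parts does not settle the question. In an isotropic trap either filament can be tilted at no cost in self-energy, so a small interaction energy decides between oscillation and growth. In an oblate trap a negative-energy mode of the ring can resonate with a positive-energy mode of the line.

Below we first derive a dispersion relation for the coupled filaments. We then solve it for large μ and obtain the whole stability diagram. The supporting calculations are in the Supplemental Material (SM).

*Analytical Considerations:* In radial oscillator units the Gross-Pitaevskii equation (GPE) reads

$$
i\psi_t=-\tfrac12\nabla^2\psi+\tfrac12(r^2+\lambda^2z^2)\psi+|\psi|^2\psi . \tag{1}
$$

From here on we measure lengths in units of $\sqrt{2\mu}$ and frequencies in units of $\omega_r/2\mu$. The scaled TF density is $\rho=1-r^2-\lambda^2z^2$. We write $\delta=\lambda^2-1$ and $\Lambda=\frac12\ln2\mu$.

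For large μ, each vortex is a thin filament $\mathbf X$ with unit tangent $\hat{\mathbf t}$. Its flow has circulation $2\pi$ and obeys $\nabla\cdot(\rho\mathbf v)=0$. The motion is Hamiltonian [6,10]:

$$
\rho\,\dot{\mathbf X}_\perp=-\hat{\mathbf t}\times\frac{\delta H}{\delta\mathbf X},\qquad H=H_L+H_R+W, \tag{2}
$$

$$
H_{L,R}=\Lambda\int\rho\,ds+O(1),\qquad W=\frac1{2\pi}\int\rho\,\mathbf v_L\cdot\mathbf v_R\,d^3x . \tag{3}
$$

Our results are large-Λ asymptotics of this standard description, not a rigorous theorem about Eq. (1). The description rests on the following approximations.

- Compressibility, core inertia and the surface layer give corrections in powers of $1/\mu$. These do not affect an expansion in $1/\Lambda$.
- We keep the $O(1)$ parts of the self-energies but do not need their values. We use only that they are smooth in λ, share the symmetries of the trap, and perturb the logarithmic term regularly. At large wavenumber $k$ they replace $\ln2\mu$ by $\ln(2\mu/k)$, which leaves short Kelvin waves with positive energy.
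- Sound waves and core-scale waves are omitted. They have positive energy and are faster than the negative-energy modes by a factor of order $\mu/\Lambda$ or more, so they cannot resonate with them.

The hopfion consists of a line on the $z$ axis and a ring of radius $a=3^{-1/2}+O(1/\Lambda)$ in the plane $z=0$. The flow of each is tangent to the other, so the pair is stationary. The two handednesses are mirror images, and we take $\hat{\mathbf t}=\hat{\mathbf z}$ on the line and $\hat{\mathbf t}=\hat{\boldsymbol\theta}$ on the ring. We write

$$
\rho_0(z)=\rho(0,z),\quad \rho_a=\rho(a,0),\quad M=\pi a\rho_a\simeq\frac{2\pi}{3\sqrt3},\quad \omega_D=\frac1{a^2}\simeq3 .
$$

The ring induces a velocity $v(z)$ along the axis, with current $j=\rho_0v$.

Let $w(z)=x+iy$ be the displacement of the line, and let $\xi(\theta)$ and $\eta(\theta)$ be the radial and axial displacements of the ring. A displaced line couples only to the undulation number $n=1$. Every other ring mode is just carried around by the line's flow:

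$$
\omega=n\,\omega_D\pm\omega_n,\qquad \omega_n\simeq3\Lambda\left[(n^2-\lambda^2)(n^2-3)\right]^{1/2}, \tag{4}
$$

where $\omega_n$ is the bare-ring frequency of Ref. [7]. The shift is real. These modes are therefore stable exactly when those of the bare ring are, namely below its $n=2$ threshold $\lambda_c=2+O(1/\Lambda)$.

For $n=1$ we set

$$
\xi=\mathrm{Re}(-iUe^{-i\theta}),\qquad \eta=\mathrm{Re}(Ze^{-i\theta}),\qquad w=p+iq,
$$

with $p$ odd and $q$ even in $z$. Thus $U$ is a sideways shift of the ring and $Z$ is its tilt. Modes proportional to $e^{-i\omega t}$ are the stationary points of $Q-\omega N$, where (SM A)

$$
N=\int\rho_0|w|^2dz+2M\,\mathrm{Re}(\bar UZ), \tag{5}
$$

$$
\begin{aligned}
Q={}&A(p)+A(q)-2\,\mathrm{Re}\!\int\bar q\left(jp'+\tfrac12j'p\right)dz\\
&-M\left[P_0|U|^2+C_0|Z|^2+2\omega_D\,\mathrm{Re}(\bar UZ)\right]\\
&-2M\,\mathrm{Re}\left(\bar U\,\partial_z\Phi[p]-\bar Z\,\partial_r\Phi[q]\right)_{r=a,\,z=0}.
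\end{aligned} \tag{6}
$$

The self-energies enter through

$$
A(w)=\Lambda\!\int\!\left(\rho_0|w'|^2-2|w|^2\right)dz+O(1),\qquad P_0=6\Lambda+O(1),\qquad C_0=\delta\,[3\Lambda+O(1)] .
$$

The function $\Phi[w](r,z)$ describes the flow of the displaced line. It is the solution, regular at the TF surface, of

$$
\nabla\cdot\left[\rho\nabla(\Phi\sin\theta)\right]=0,\qquad r\Phi\to w(z)\ \text{ as } r\to0 . \tag{7}
$$

The form $N$ is conserved and has exactly one negative direction. This gives a Krein-signature criterion (cf. Ref. [11]): *if one mode has real frequency and $N<0$, all linear $n=1$ motions are bounded.* Indeed, the $N$-orthogonal complement of that mode is invariant, and $N$ is a conserved norm on it. It is therefore enough to follow a single mode.

The first line of Eq. (6) describes the VL in the flow of a fixed ring. It is self-adjoint with the positive weight $\rho_0$. Let $\Omega_0<\Omega_1<\dots$ be its eigenvalues and $p_k+iq_k$ its normalized modes, with $p_k,q_k$ real. Here $k=0$ is the precession of the line and $k=1$ is its tilt. Define

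$$
b_k=\partial_z\Phi[p_k](a,0),\qquad c_k=-\partial_r\Phi[q_k](a,0),\qquad \Sigma_{bc}=M\sum_{k\ne1}\frac{b_kc_k}{\Omega_k-\omega},
$$

and likewise $\Sigma_{bb}$ and $\Sigma_{cc}$.

Eliminating the amplitudes with $k\neq1$ replaces $P_0$, $C_0$ and $\omega+\omega_D$ by

$$
P=P_0+\Sigma_{bb},\qquad C=C_0+\Sigma_{cc},\qquad G=\omega+\omega_D+\Sigma_{bc}.
$$

With $\alpha$ the amplitude of mode 1, $b=b_1$ and $c=c_1$, what remains of $Q-\omega N$ is

$$
(\Omega_1-\omega)|\alpha|^2-M\left[P|U|^2+C|Z|^2+2G\,\mathrm{Re}(\bar UZ)+2\,\mathrm{Re}\,\alpha(b\bar U+c\bar Z)\right].
$$

Eliminating $U=-(GZ+b\alpha)/P$ and then $\alpha$ leaves $(M/P)f(\omega)|Z|^2$, where

$$
f(\omega)=G^2-D-\frac{T}{\tilde\Omega-\omega}, \tag{8}
$$

$$
D=PC,\qquad T=\frac MP(Gb-Pc)^2,\qquad \tilde\Omega=\Omega_1+\frac{Mb^2}{P}.
$$

The dispersion relation $f=0$ is exact within Eqs. (2) and (3). At a real root, differentiation in ω gives $N=-(M/P)f'(\omega)|Z|^2$. Hence **a real root with $f'>0$ implies stability in the $n=1$ sector, and a nonreal root implies instability.**

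*Stability Results:* The behavior near isotropy is controlled by a single number,

$$
\nu^2=\frac{27\sqrt3}{4\pi}K,\qquad K=\int_{-1}^1z^2\rho_0\,v^2\,dz\quad(\lambda=1). \tag{9}
$$

In SM C we show that $0<\nu<3\pi/4$. In particular $\nu<3$.

Our main result is that, for large Λ, **the hopfion is linearly stable if and only if $\lambda_0<\lambda<\lambda_c$ and λ lies outside two resonance tongues.** The outer boundaries are

$$
\lambda_0=1-\frac{\nu^2}{36\Lambda^2}+O(\Lambda^{-3}),\qquad \lambda_c=2+O(\Lambda^{-1}). \tag{10}
$$

The tongues are as follows, with widths and rates at leading order.

| Tongue | Center | Full width in λ | Largest growth rate |
|---|---|---|---|
| I | $1+\dfrac{9-\nu^2}{36\Lambda^2}+O(\Lambda^{-3})$ | $\dfrac{2\Gamma_{\rm I}}{3\Lambda^2}$ | $\Gamma_{\rm I}=0.205\,\dfrac{9-\nu^2}{\sqrt\Lambda}$ |
| II | $1.332+O(\Lambda^{-1})$ | $\dfrac{0.648\,\Gamma_{\rm II}}{\Lambda}$ | a constant, $1.9<\Gamma_{\rm II}<3.5$ |

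To derive this, we first estimate the terms in Eq. (8). We have $\Omega_k=\Lambda e_k+O(1)$, where the $e_k$ are the bare-line eigenvalues of Ref. [6]. SM B shows that $e_0\le-3$ and $e_2\ge4+6\delta$.

For δ positive or small, the roots of interest lie in the range $-\Lambda\le\mathrm{Re}\,\omega\le(2+6\delta)\Lambda$. This range is a distance of order Λ from every pole with $k\ne1$. Since $\sum b_k^2$ and $\sum c_k^2$ are bounded (SM A), each Σ is $O(1/\Lambda)$ there and its ω derivative is $O(1/\Lambda^2)$.

The ring's flow couples only opposite parities of the line. It therefore gives $q_1=O(1/\Lambda)$ and shifts $\Omega_1$ only at second order. The bare tilt frequency vanishes at $\delta=0$ by symmetry. Hence $c=O(1/\Lambda)$ and

$$
G=\omega+3+O(\Lambda^{-1}),\qquad \tilde\Omega=\Lambda e_1+O(|\delta|+\Lambda^{-1}),\qquad T=O\!\left(\frac{1+|G|^2}{\Lambda}\right). \tag{11}
$$

The decisive quantity is $\Sigma_{cc}$ at $\lambda=1$, since $C_0$ vanishes there. A tilted ring pushes sideways on the line with a force proportional to $F=j+\frac12zj'$. The line bends in response, and (SM C)

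$$
\Sigma_{cc}\simeq\frac{1}{\Lambda Ma^2}\int F\,A_0^{-1}F\,dz,\qquad A_0=-\partial_z\rho_0\partial_z-2 .
$$

The sign is not evident, because $A_0$ is negative on the precession mode and positive on the other even modes. However, $A_0^{-1}F$ can be found explicitly:

$$
A_0^{-1}F=-\frac z2\int_0^zv\,dz',\qquad \int F\,A_0^{-1}F\,dz=\frac K4>0 . \tag{12}
$$

A relative tilt of ring and line by a small angle β thus has the negative energy $-K\beta^2/8\Lambda$. Multiplying $C$ by $P\simeq6\Lambda$ gives

$$
D=18\Lambda^2\delta+\nu^2+O\!\left(\Lambda|\delta|+\frac{1+|\omega|}{\Lambda}\right). \tag{13}
$$

We now solve $f=0$ in each regime.

**Isotropic trap.** At $\delta=0$, and away from the zero mode of rigid rotation, $f=(\omega+3)^2-\nu^2+O(1/\Lambda)$. Both roots $\omega=-3\pm\nu$ are real, and the upper one has $f'\simeq2\nu>0$. It stays away from the pole at $\tilde\Omega\simeq0$ because $\nu<3$. The isotropic hopfion is therefore stable for all sufficiently large μ.

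The ring's shift and the relative tilt are conjugate variables, and they oscillate because both have negative energy. The opposite sign in Eq. (12) would have produced exponential growth. In physical units the two hybrid modes have frequencies

$$
|\omega|\simeq(3\pm\nu)\,\frac{\hbar\omega_r^2}{2\mu}. \tag{14}
$$

Unlike the Kelvin frequencies of a single filament, these carry no factor $\ln\mu$.

**Prolate traps.** For $D$ of order one and ω away from zero, $f=(\omega+3)^2-D+O(1/\Lambda)$. The two roots merge when $D=O(1/\Lambda)$, which by Eq. (13) gives $\lambda_0$. Above this point the upper root has $f'>0$. Below it the roots are $-3\pm i\sqrt{|D|}$.

They remain complex for all smaller λ. There $|\tilde\Omega-\omega|\gtrsim1+\sqrt{|D|}$, so the last term of Eq. (8) is only $O[(1+\sqrt{|D|})/\Lambda]$. For $|\delta|$ of order one the sums Σ stay small because $\mathrm{Im}\,\omega$ is of order Λ. Since $\lambda_0<1$, the line stabilizes the ring in a range of traps where the ring alone is unstable.

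**Oblate traps.** For $D\gtrsim1$, let $\omega_+\simeq\sqrt D-3$ solve $G=\sqrt D$. Near this point

$$
f\simeq2\sqrt D\left[\omega-\omega_++\frac{\Gamma^2}{\omega-\tilde\Omega}\right],\qquad \Gamma^2=\frac{T}{2\sqrt D}.
$$

With $\Delta=\omega_+-\tilde\Omega$, the roots are

$$
\omega=\tfrac12(\omega_++\tilde\Omega)\pm\sqrt{\tfrac14\Delta^2-\Gamma^2}. \tag{15}
$$

The root nearer to $\omega_+$ lies within Γ of it, and $\Gamma\ll\sqrt D$ by Eq. (11), so the expansion is consistent. If $|\Delta|>2\Gamma$, this root is real and has $|\omega-\tilde\Omega|>\Gamma$, so $f'>0$. If $|\Delta|<2\Gamma$, the hopfion is unstable, with largest growth rate Γ. It remains to find where Δ is this small.

For $D$ of order one, $\tilde\Omega=O(1/\Lambda)$ and $\Delta\simeq\sqrt D-3$. The only resonance is at $D=9$, which lies at $\lambda>1$ because $\nu<3$. This is tongue I. From SM C,

$$
T\simeq\frac{5\pi}{4\sqrt3\,\Lambda}\left(G-\frac{\nu^2}3\right)^2 . \tag{16}
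$$

Setting $G=3$ gives $\Gamma_{\rm I}^2=5\pi(9-\nu^2)^2/(216\sqrt3\,\Lambda)$. The unstable range is $|D-9|<12\Gamma_{\rm I}$, and Eq. (13) converts this into the first row of the table.

For $D\gg1$,

$$
\Delta=\Lambda\left[3\sqrt{2\delta}-e_1(\delta)\right]+O(1),\qquad \Gamma^2=O(\sqrt\delta).
$$

SM B shows that $e_1/\sqrt\delta$ increases strictly from zero. The bracket therefore has exactly one positive zero, and away from it $|\Delta|\gtrsim\sqrt D\gg\Gamma$. The zero is at $\lambda_*=1.332$, where $e_1=e_*=3.732$ and $|d\Delta/d\lambda|=6.17\Lambda$. This is tongue II, with

$$
\Gamma_{\rm II}^2=\frac{Me_*b^2}{12}. \tag{17}
$$

SM D gives $3.1<b<5.7$, so the coupling does not vanish. The full width is $4\Gamma_{\rm II}/6.17\Lambda$. Together with Eq. (4), this completes the diagram.

Both tongues lie inside the stability interval of the bare ring, and the bare line has a real spectrum at every λ. In each tongue a negative-energy wobble of the ring and the positive-energy tilt of the line grow together.

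*Conclusions and Outlook.* We have extended the numerical finding of Ref. [5], made at one aspect ratio and finite μ, to an asymptotic stability diagram for all aspect ratios. The isotropic hopfion stays stable as $\mu\to\infty$ because of the sign in Eq. (12). The stability of its constituents is neither sufficient, as the tongues show, nor necessary, as the prolate window shows.

The expansion parameter is only logarithmic, with $\Lambda\approx1.5$ to $2.6$ for $\mu=10$ to $100$. Our formulas do not give the onset at $\mu\approx9$, and we have not compared them with BdG computations. Extrapolated to such μ, they suggest that the tongues are broad and may merge, so that a nearly isotropic trap is the safer choice for an experiment. A BdG scan in λ would test this, as would a search for the pair (14). The nonlinear fate of the resonant instability remains open.

---

## SUPPLEMENTAL MATERIAL

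### A. The quadratic energy

In components, Eq. (2) is

$$
i\rho_0w_t=2\frac{\delta H}{\delta\bar w},\qquad a\rho_a\xi_t=-\frac{\delta H}{\delta\eta},\qquad a\rho_a\eta_t=\frac{\delta H}{\delta\xi}. \tag{S1}
$$

Expanding $\Lambda\int\rho\,ds$ to second order gives

$$
H_L=\frac\Lambda2\int\left(\rho_0|w'|^2-2|w|^2\right)dz,\qquad H_R=\Lambda a\int\left(\xi_\theta^2-3\xi^2+\eta_\theta^2-\lambda^2\eta^2\right)d\theta .
$$

The full self-energies are invariant under $z\to-z$, so they couple neither $p$ to $q$ nor ξ to η. At $\lambda=1$ they are also rotation invariant. Thus $C_0=0$ and $w=z$ is a null vector of $A$ there, to all orders in $1/\Lambda$.

The interaction advects each filament with the flow $\mathbf v$ of the other: $\delta W/\delta\mathbf X=\rho\,\hat{\mathbf t}\times\mathbf v$. Its quadratic part has three pieces.

1. Near the axis, the undisturbed ring flow has $\rho v_z=j$ and, by continuity, $\rho v_r=-rj'/2$. It moves the line according to $\rho_0w_t=-jw'-j'w/2$. This corresponds to the energy $\frac12\int j\,\mathrm{Im}(\bar ww')\,dz$. (For Kelvin waves in a uniform axial flow, see Ref. [12].)

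2. The undisturbed line flow is $\hat{\boldsymbol\theta}/r$. It rotates the ring's deformation at the rate $\omega_D$, and corresponds to the energy $(\rho_a/a)\int\eta\,\xi_\theta\,d\theta$.

3. Displacing the line changes the phase by $\varphi=\mathrm{Re}(i\Phi[w]e^{-i\theta})$. The axis condition in Eq. (7) is the linearization of $\arg(x+iy-w)$. The resulting cross term is
$$a\rho_a\int(\xi\,\partial_z\varphi-\eta\,\partial_r\varphi)\,d\theta .$$
It involves only $n=1$, which gives Eq. (4). At $z=0$, only $p$ contributes to $\partial_z\Phi$ and only $q$ to $\partial_r\Phi$.

Twice the total energy is Eq. (6). Equation (S1) becomes $i\rho_0w_t=\delta Q/\delta\bar w$, $iMU_t=\partial Q/\partial\bar Z$ and $iMZ_t=\partial Q/\partial\bar U$. These are the stated equations for $Q-\omega N$.

The cross term can equally be written as $\int\rho_0\,\delta\mathbf X_L\cdot(\hat{\mathbf z}\times\delta\mathbf v_R)\,dz$, where the flow $\delta\mathbf v_R$ of the displaced ring is bounded on the axis. The $b_k$ and $c_k$ are thus expansion coefficients of bounded functions. Bessel's inequality bounds $\sum b_k^2$ and $\sum c_k^2$ uniformly in Λ.

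### B. The spectrum of the line

With $\zeta=\lambda z$, the $e_k$ are the stationary values of

$$
\frac{\lambda^2I_1-2I_0}{I_\rho},\qquad I_1=\int_{-1}^1(1-\zeta^2)w_\zeta^2\,d\zeta,\quad I_0=\int_{-1}^1w^2d\zeta,\quad I_\rho=\int_{-1}^1(1-\zeta^2)w^2d\zeta .
$$

The trial functions $1$ and ζ give $e_0\le-3$ and $e_1\le5\delta$. If $w$ is orthogonal to the first two Legendre polynomials, then $I_1\ge6I_0$. Since $I_0\ge I_\rho$, the min-max principle gives $e_2\ge4+6\delta$ for $\delta\ge-2/3$.

The function $u=\zeta-\zeta^3/3$ is positive on $(0,1]$ and satisfies

$$
-\left[(1-\zeta^2)u_\zeta\right]_\zeta=4(1-\zeta^2)\zeta\ge4(1-\zeta^2)u .
$$

Hence $I_1\ge4I_\rho$ for every odd $w$, and so $de_1/d\delta=I_1/I_\rho\ge4$. For $\delta>0$ it follows that $2\delta\,de_1/d\delta\ge8\delta>e_1$. Thus $e_1/\sqrt\delta$ increases strictly. Since $e_1(0)=0$, we have $4\delta\le e_1\le5\delta$, so the equation $e_1=3\sqrt{2\delta}$ has exactly one positive solution.

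To locate it, write the odd eigenfunction as $\sum_lt_l\zeta^l$. Then

$$
\lambda^2(l+1)(l+2)\,t_{l+2}=\left[\lambda^2l(l+1)-2-e\right]t_l+e\,t_{l-2}.
$$

Regularity at $\zeta=1$ selects the rapidly decaying solution. Imposing $e=3\sqrt{2\delta}$ gives $\lambda_*^2=1.7738$, $e_*=3.732$ and

$$
p\propto\zeta-0.2053\,\zeta^3+0.0152\,\zeta^5-0.0006\,\zeta^7+\dots \tag{S2}
$$

For this function $I_1=1.0596$, $I_0=0.5216$ and $I_\rho=0.2241$, which reproduce $e_*$. They also give $de_1/d\delta=4.729$, so that

$$
\left|\frac{d\Delta}{d\lambda}\right|=2\lambda_*\left(4.729-\frac{e_*}{2(\lambda_*^2-1)}\right)\Lambda=6.17\Lambda .
$$

With the normalization $\int\rho_0p^2dz=1$, we find $p'(0)=3.247$. Equation (S2) also shows that $-p''\ge p\ge0$ for $z\ge0$, where primes denote $z$ derivatives.

### C. The isotropic trap

At $\lambda=1$ the rigid rotation $p=z$, $Z=-a$, $q=U=0$ is a null vector of $Q$. The vanishing of its coupling to an arbitrary $q$ in Eq. (6) gives

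$$
-\partial_r\Phi[q](a,0)=\frac1{Ma}\int qF\,dz,\qquad F=j+\tfrac12zj' . \tag{S3}
$$

Also $\Phi[z]=z/r$ exactly. Inserting Eq. (S3) in $\Sigma_{cc}$ and summing over the even modes gives the expression in the main text. The operator $A_0$ is invertible on even functions, since its eigenvalues there are $l(l+1)-2$ with $l$ even.

For any function $h$,

$$
zA_0(zh)=-(z^2\rho_0h')',\qquad zF=\tfrac12(z^2\rho_0v)' .
$$

So $A_0(zh)=F$ is solved by $h=-\frac12\int_0^zv\,dz'$. Because $v$ is even, $zh$ is even, and it is regular at the poles. Integration by parts gives

$$
\int F\,zh\,dz=-\frac12\int z^2\rho_0v\,h'\,dz=\frac K4 ,
$$

which is Eq. (12). Then $P\Sigma_{cc}\simeq3K/(2Ma^2)=\nu^2$.

Let $S=\int\rho_0z^2dz=4/15$. To leading order the line's tilt mode has $p_1=z/\sqrt S$ and $q_1=A_0^{-1}F/(\Lambda\sqrt S)$. Therefore

$$
b=\frac1{a\sqrt S},\qquad c=\frac{K}{4\Lambda Ma\sqrt S},\qquad \Omega_1=-\frac K{4\Lambda S}.
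$$

It follows that $Pc=\nu^2b/3$ and $Mb^2/P=5\pi/(4\sqrt3\Lambda)$, which give Eq. (16). As a check, $\tilde\Omega=(Mb^2/P)(1-\nu^2/9)$. Hence $f(0)=0$, as rotational symmetry requires.

To bound ν, introduce the ring's stream function Ψ, with $\rho v_z=\Psi_r/r$. It vanishes on the axis and on the TF surface, and obeys

$$
-\partial_r\frac{\Psi_r}{\rho r}-\partial_z\frac{\Psi_z}{\rho r}=2\pi\,\delta_{\rm D}(r-a)\,\delta_{\rm D}(z),
$$

where $\delta_{\rm D}$ is the Dirac function. Substituting $\Psi=\sqrt\rho\,r^2g$ gives

$$
\left[-\partial_r^2-\frac3r\partial_r-\partial_z^2+\frac{1+2(r^2+z^2)}{\rho^2}\right]g=\frac{2\pi\sqrt{\rho_a}}{a}\,\delta_{\rm D}(r-a)\,\delta_{\rm D}(z).
$$

The differential operator is the five-dimensional Laplacian, and the potential is positive. By the maximum principle, $g$ is positive, including on the axis. It is also smaller than $\sqrt{\rho_a}$ times the solution for a ring in an unbounded uniform fluid.

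On the axis $\sqrt{\rho_0}\,v=2g$, so

$$
0<\rho_0v^2\le\rho_a\frac{\pi^2a^4}{(a^2+z^2)^3}.
$$

Using $\int_{-\infty}^\infty t^2(1+t^2)^{-3}dt=\pi/8$, we get $0<K<\pi^3a\rho_a/8=\pi^2M/8$. Therefore $0<\nu^2=9K/2M<9\pi^2/16$.

### D. The coupling in tongue II

Take $\lambda=\lambda_*$ and let $p$ be the normalized function (S2). For $\chi=r\Phi[p]$, Eq. (7) becomes

$$
\mathcal T\chi\equiv\rho\left(\chi_{rr}-\frac{\chi_r}r+\chi_{zz}\right)-2r\chi_r-2\lambda^2z\chi_z+2\chi=0,
$$

with $\chi(0,z)=p(z)$ and $\chi(r,0)=0$.

A comparison principle holds in $z>0$. To see this, multiply Eq. (7) by the positive part of the difference of two potentials and integrate over $z>0$, $0<\theta<\pi$. The TF surface contributes nothing because ρ vanishes there.

The function $\chi_+=p'(0)z$ satisfies $\mathcal T\chi_+=-2\delta\,\chi_+\le0$. On the axis $\chi_+\ge p$, since $p$ is concave. So $\chi\le\chi_+$.

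For a lower bound take $\chi_-=p(z)\,sK_1(s)$, where $s=\sqrt{e_*}\,r$ and $K_0,K_1$ are modified Bessel functions. This equals $p$ on the axis. Using $-(\rho_0p')'-2p=e_*\rho_0p$, we find

$$
\mathcal T\chi_-=r^2\left[2e_*\,p\,K_0(s)-(e_*p+p'')\,sK_1(s)\right].
$$

Since $\sqrt s\,e^sK_0(s)$ is increasing, $sK_1/K_0<s+\frac12<2.44$ for $r\le1$. Also $e_*p+p''\le(e_*-1)p$, and $2.44\,(e_*-1)<2e_*$. Hence $\mathcal T\chi_-\ge0$ and $\chi\ge\chi_-$.

All three functions vanish at $z=0$, so their slopes there are ordered in the same way:

$$
p'(0)\sqrt{e_*}\,K_1(\sqrt{e_*}\,a)\le b\le\frac{p'(0)}a .
$$

With $K_1(1.115)=0.497$, this gives $3.1<b<5.7$. Equation (17) reads $\Gamma_{\rm II}=0.613\,b$, so $1.9<\Gamma_{\rm II}<3.5$.
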